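\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

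\title[Stable complexes and Fourier-Mukai embeddings]
{Stable Complexes, Stable Bundles and Hilbert Schemes under Fourier-Mukai Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth complex projective variety. We show that a bounded family of polynomial semistable complexes on $X$ is taken to vector bundles on a rational variety by a fully faithful Fourier-Mukai functor. When the stability is generic and the rank is nonzero and coprime to the degree, the images can be made slope stable bundles, or alternatively ideal sheaves. We prove the same for Gieseker stable sheaves, where ideal sheaves can be reached exactly under the usual numerical condition for a universal family. As an application, complete moduli spaces of these objects are identified with unions of connected components of Hilbert schemes, by functors that preserve all Ext groups.
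\end{abstract}

\maketitle

\section{Introduction}

A Fourier-Mukai transform can replace a moduli problem by a simpler one. On elliptic surfaces, Bridgeland \cite{Br} related stable sheaves of higher rank to Hilbert schemes of points. On elliptic threefolds, Bridgeland-Maciocia \cite{BrM} identified certain components of moduli of stable sheaves with components of moduli of rank-one sheaves.

The same method turns stable complexes into stable sheaves. Minamide-Yanagida-Yoshioka \cite{MYY} and Bayer-Macr\`i \cite{BaM} did this for Bridgeland stability on abelian and K3 surfaces. For the polynomial stabilities of Bayer \cite{Ba}, it was done by Lo \cite{Lo3} on elliptic threefolds and by Chuang-Lo \cite{CL} on elliptic fibrations of any dimension. The last two papers treat 2-term complexes $E$ of PT type for which $H^{-1}(E)$ is reflexive and stable on the generic fibre, and they obtain an open immersion of this locus into a moduli of stable sheaves. All these results depend on the special geometry of the variety.

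\subsection{Overview of results}

We show that no special geometry is needed once the Fourier-Mukai functor is only required to be fully faithful. Such a functor still preserves all Ext groups and still induces an open immersion of moduli stacks.

Let $X$ be any smooth complex projective variety, and consider a bounded set of objects of a fixed class $v$. Our main result, Theorem \ref{main}, constructs a smooth projective rational variety $Y$ and a fully faithful Fourier-Mukai functor $D(X)\to D(Y)$ for each of the following purposes.
\begin{itemize}
\item[(a)] It takes perverse coherent sheaves of any given perversity to vector bundles. This covers the semistable objects of all of Bayer's polynomial stabilities.
\item[(b)] It takes Gieseker stable sheaves of any dimension to $\mu$-stable vector bundles. It does the same for semistable complexes of nonzero rank, for a generic polynomial stability, whose lowest cohomology sheaf is $\mu$-stable. The last condition is automatic when rank and degree are coprime.
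\item[(c)] It takes the objects in (b) to ideal sheaves of Cohen-Macaulay subschemes of codimension two, provided that the integers $\chi(v\cdot w)$, $w\in K(X)$, have no common factor. This proviso is necessary.
\end{itemize}
There is no assumption of reflexivity, and the complexes may have any number of cohomology sheaves. In Theorem \ref{moduli} and Corollary \ref{components} we deduce that complete moduli spaces of the objects in (c) are unions of connected components of Hilbert schemes. In particular, for coprime rank and degree, the moduli spaces of type W1 constructed in \cite{CL} are projective schemes in every dimension. For earlier projectivity results, see Pavel-Tajakka \cite{PaT} for PT-stable objects on threefolds, and Mizuno-Yoshida \cite{MY} for Bridgeland stability. The simplest moduli space, $X$ itself, was realised as a component of a moduli of rank-one sheaves by Reede-Zhang \cite{RZ}.

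Section \ref{sheaves} contains three constructions by mutation. The first turns sheaves into bundles, and adapts an argument of Joyce-Song \cite{JS} with spherical twists. The second converts the stability of a Kronecker module, in the sense of \'Alvarez-C\'onsul and King \cite{ACK}, into the slope stability of a bundle. It is in the spirit of Orlov's geometric gluings \cite{Or2}. The third is a functorial Bourbaki sequence, and produces ideal sheaves.

Complexes are treated in Sections \ref{pencils} and \ref{modules}. We pull them back, fully faithfully, to a variety that is finite over a product of projective lines. We then push forward along one line at a time, with a very positive or very negative twist as dictated by the perversity. The result is concentrated in one degree (Proposition \ref{vanishing}), and for the complexes in (b) it is a stable module (Proposition \ref{stablemodule}). Pushing forward along curves with large twists is an idea of Abramovich-Polishchuk \cite{AP}. Products of projective lines play related roles in the work of Eisenbud-Schreyer \cite{ES} and Li \cite{Li}.

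The results have the following limits. The variety $Y$ depends on the bounded set and has large dimension. An equivalence cannot be expected, since all equivalences are standard when $\omega_X$ is ample \cite{BO}. For polynomial semistable complexes not listed in (b), we prove only (a). We make no claim about Bridgeland stability at finite volume.

\section{Preliminaries and notation}

\subsection{Notation}

Varieties are smooth, projective and connected over $\CC$, and $D(X)$ is the bounded derived category of $X$. Functors applied to complexes are derived. An \emph{embedding} $D(X)\to D(Y)$ is a fully faithful functor given by a kernel in $D(X\times Y)$. Sheaves and vector bundles sit in degree $0$. Recall that every line bundle on a rational variety is exceptional.

Objects have the same \emph{class} $v$ if they give the same function $w\mapsto\chi(v\cdot w)$ on $K(X)$. We write $\delta(v)$ for the greatest common divisor of its values. An embedding $\Phi$ preserves the Euler form, so $\delta(v)=1$ implies $\delta(\Phi v)=1$.

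A subset of $D(X)$ is \emph{bounded} if its members occur among the fibres of a perfect complex on $S\times X$, with $S$ of finite type. Fourier-Mukai functors preserve boundedness. So do truncations, by flattening stratification.

For a point $x\in X$, not necessarily closed, put
\[
\amp_x(E)=\{i : H^i(E\otimes k(x))\neq 0\}.
\]
This set is preserved by pullback. For an interval $I$, the locus where $\amp_x(E)\not\subset I$ is closed.

\subsection{The setup}\label{setup}

Let $n=\dim X\geq1$, and let $\OO_X(1)$ be very ample. A \emph{perversity} is a sequence of integers $h=(h_c)$ with $h_0=0$ and $h_c-h_{c-1}\in\{0,1\}$. Put
\[
I_c=[h_c-c,\,h_c],\qquad I_0^\circ=\{0\},\qquad I_c^\circ=[h_c-c+1,\,h_c]\quad(c\geq1).
\]
The intervals $I^\circ_c$ are used only when $h_1=0$. Both sequences of intervals are increasing.

We call $E\in D(X)$ \emph{$h$-perverse} if $\amp_x(E)\subset I_c$ for every $c$ and every point $x$ of codimension $c$. Up to a shift, these are the perverse coherent sheaves of \cite{AB, Ba}. We call $E$ \emph{strictly $h$-perverse} if $h_1=0$ and the same condition holds with $I_c^\circ$.

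We consider bounded sets $\FF\subset D(X)$ of a fixed class, of two types:
\begin{itemize}
\item[(G)] every $E\in\FF$ is a Gieseker stable sheaf, of any dimension;
\item[(P)] for a fixed $h$, every $E\in\FF$ is strictly $h$-perverse, and $H^0(E)$ is a $\mu$-stable torsion-free sheaf.
\end{itemize}
Appendix \ref{appendix} explains how polynomial stability gives sets of type (P).

\begin{definition}\label{kron}
Let $B_0,B_1$ be vector bundles on a variety, and put $\mathsf H=\Hom(B_0,B_1)$. An object $E$ is \emph{$(B_0,B_1)$-stable} if each $V_i=R\Gamma(E\otimes B_i)$ is a nonzero vector space in degree $0$, if $\mathsf H\cdot V_0=V_1$, and if
\[
\frac{\dim(\mathsf H\cdot V')}{\dim V'}>\frac{\dim V_1}{\dim V_0}\qquad\text{for all subspaces }0\neq V'\subsetneq V_0 .
\]
\end{definition}

The definition involves only morphisms among $B_0^\vee$, $B_1^\vee$ and the shifts of $E$. It is therefore preserved by any embedding that takes $B_0^\vee$ and $B_1^\vee$ to vector bundles.

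\subsection{Mutations and polarisations}

The first lemma is Bondal's left mutation \cite{Bo}.

\begin{lemma}\label{mutation}
Let $J:D(Z)\to D(Y)$ and $I:D(T)\to D(Y)$ be embeddings, with $T$ possibly disconnected. Suppose that $\Hom(JE,IA)=0$ for all $E$ and $A$. If $I^R$ is the right adjoint of $I$, then
\[
\Phi(E)=\Cone(II^RJE\to JE)
\]
defines an embedding $D(Z)\to D(Y)$.
\end{lemma}

\begin{proof}
The counit is induced by a morphism of kernels \cite{CW}, so $\Phi$ has a kernel. We have $I^R\Phi=0$. Together with the hypothesis, this gives
\[
\Hom(\Phi E,\Phi E')\cong\Hom(JE,\Phi E')\cong\Hom(JE,JE').\qedhere
\]
\end{proof}

We also use Orlov's theorem on blow-ups \cite{Or1}. Let $q:Y\to P$ be the blow-up of a subvariety $Z$ of codimension at least two, with exceptional divisor $\iota:D\hookrightarrow Y$ and projection $p:D\to Z$. Then $q^*$ and $\iota_*p^*$ are embeddings, and $\Hom(\iota_*p^*E,q^*A)=0$ for all $E$ and $A$.

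\begin{lemma}\label{perturb}
Let $A$ be a nef divisor and $A'$ an ample divisor on $Y$, and fix a bounded set of vector bundles on $Y$. The following holds for all small $\varepsilon>0$. If $G'$ is a nonzero subsheaf of a member $G$ and $\mu_A(G')<\mu_A(G)$, then $\mu_{A+\varepsilon A'}(G')<\mu_{A+\varepsilon A'}(G)$.
\end{lemma}

\begin{proof}
For a fixed $l$, every $G$ embeds in a sum of copies of $\OO(lA')$. Hence $l\rk(G')A'-c_1(G')$ is effective, and the numbers $c_1(G')A^i(A')^{\dim Y-1-i}$ are uniformly bounded above. So $\mu_{A+\varepsilon A'}(G')-\mu_{A+\varepsilon A'}(G)$ is a polynomial in $\varepsilon$ whose coefficients are uniformly bounded above. Its constant term is at most $-1/\rk(G)^2$.
\end{proof}

\section{Sheaves and Fourier-Mukai embeddings}\label{sheaves}

\begin{lemma}\label{syzygy}
For any bounded set of coherent sheaves on a variety $Z$, there is an embedding $D(Z)\to D(Y)$, with $Y$ rational, that takes all of them to vector bundles.
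\end{lemma}

\begin{proof}
Embed $Z$ in a projective space with codimension at least two, and blow it up. The functor $\iota_*p^*$ takes sheaves to sheaves, so we may assume that $Z$ is rational.

Choose a line bundle $A$ such that $G\otimes A$ is globally generated and has no higher cohomology, for every $G$ in the set. On $Z\times\PP^1$, apply Lemma \ref{mutation} to the pullback functor and the exceptional object $S=A^{-1}\boxtimes\OO(-1)$. After a shift, we obtain an embedding $\Psi$ with
\begin{equation}\label{kernel}
0\to\Psi(G)\to\Hom(S,G\boxtimes\OO)\otimes S\to G\boxtimes\OO\to0
\end{equation}
for every $G$ in the set. This lowers the homological dimension of $G$ if it is positive, and takes bundles to bundles. We repeat the step $\dim Z$ times.
\end{proof}

\begin{proposition}\label{stablebundles}
Let $\FF$ be a bounded set of $(B_0,B_1)$-stable vector bundles on a variety $Z$. Suppose that each of them is a quotient of a sum of copies of $B_0^\vee$. Then there are a polarised rational variety $Y$ and an embedding $D(Z)\to D(Y)$ that takes every member of $\FF$ to a $\mu$-stable vector bundle.
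\end{proposition}

\begin{proof}
\emph{Step 1: a functor with stable values.} Choose a surjection $\mathsf H\to\Hom(B_0,B_1)$ with $\dim\mathsf H=k+1\geq2$. Let $T=\PP^k\times\PP^1$ and $L=\OO(1,-2)$, and identify $H^1(T,L)$ with $\mathsf H^*$. The surjection defines an extension
\[
0\to B_1\boxtimes L\to\mathcal B\to B_0\boxtimes\OO\to0
\]
on $Z\times T$, which splits on each slice $Z\times\{\tau\}$. Put $\Theta(E)=\mathrm{pr}_{T*}(\mathrm{pr}_Z^*E\otimes\mathcal B)$. For $F\in\FF$ we get an extension
\[
0\to V_1\otimes L\to\Theta(F)\to V_0\otimes\OO\to0,
\]
whose class is the multiplication map $V_0\otimes\mathsf H\to V_1$.

The line bundle $L$ has degree $0$ for $A=\OO(k,2)$. So $\Theta(F)$ is $\mu_A$-semistable of degree $0$. Let $U'\subset\Theta(F)$ be a nonzero proper saturated subsheaf of degree $0$. It meets $V_1\otimes L$ in $V_1'\otimes L$, and its image in $V_0\otimes\OO$ equals $V_0'\otimes\OO$ outside codimension two, for some subspaces $V_i'\subset V_i$. The induced extension of $V_0'\otimes\OO$ by $(V_1/V_1')\otimes L$ splits outside codimension two, and hence splits. Thus $\mathsf H\cdot V_0'\subset V_1'$, and Definition \ref{kron} gives
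\[
\frac{\dim V_1'}{\rk U'}>\frac{\dim V_1}{\rk\Theta(F)}.
\]
Now $c_1(U')=\dim V_1'\cdot c_1(L)$, and $L$ has negative degree for $A+\varepsilon A'$, where $A'=\OO(k+1,2)$. So $U'$ has smaller slope than $\Theta(F)$ for this polarisation. Lemma \ref{perturb} deals with the subsheaves of negative $A$-degree. Hence all the $\Theta(F)$ are $\mu$-stable for one polarisation of $T$.

\emph{Step 2: making it fully faithful.} Choose a sufficiently ample line bundle $N$ on $Z\times T$. Then $\mathcal B\otimes N$ is the pullback of the universal quotient bundle $\mathcal Q$ under a morphism to a Grassmannian $\mathrm{Gr}$ of positive dimension. The bundle $\mathcal Q^\vee$ is exceptional and $\mu$-stable. Choosing $Z\subset\PP^r$ of codimension at least two, we obtain a closed immersion
\[
Z\times T\hookrightarrow P=T\times\mathrm{Gr}\times\PP^r.
\]
Let $q:Y\to P$ be its blow-up. Apply Lemma \ref{mutation} to
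\[
J(E)=\iota_*p^*(\mathrm{pr}_Z^*E\otimes N^{-1}),\qquad I(G)=q^*(G\boxtimes\mathcal Q^\vee\boxtimes\OO).
\]
Here $I^RJ=\Theta$. For $F\in\FF$, the counit $I\Theta(F)\to J(F)$ comes from the evaluation map $\mathrm{pr}_T^*\Theta(F)\otimes\mathcal B^\vee\to\mathrm{pr}_Z^*F$. This is surjective, because $B_0$ is a summand of $\mathcal B$ on each slice. After a shift, we obtain an embedding $\Phi$ with
\[
0\to\Phi(F)\to q^*U\to J(F)\to0,\qquad U=\Theta(F)\boxtimes\mathcal Q^\vee\boxtimes\OO .
\]
Since $J(F)$ is a vector bundle on a divisor, $\Phi(F)$ is a vector bundle.

The three factors of $U$ carry Hermitian-Einstein metrics \cite{UY}. So $U$ carries one for the product polarisation, and is polystable \cite{Ko}. It is also simple, and hence $\mu$-stable. As $\Phi(F)$ agrees with $q^*U$ off the exceptional divisor, it is $\mu$-stable for the pullback of this polarisation. Lemma \ref{perturb} now gives an ample class that works for all $F$.
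\end{proof}

\begin{proposition}\label{ideals}
Let $\FF$ be a bounded set of $\mu$-stable vector bundles of class $v$ on a polarised rational variety $Z$ of dimension $N\geq1$. Suppose $\delta(v)=1$. Then there is an embedding $D(Z)\to D(Y)$, with $Y$ rational, that takes every member of $\FF$ to the ideal sheaf of a Cohen-Macaulay subscheme of codimension two.
\end{proposition}

\begin{proof}
\emph{Step 1: the functor.} Let $r$ be the rank of $v$. By \cite[Theorem 4.4.1]{HL}, we can choose $B_0=\OO(m_0)$ with the following properties. For $F\in\FF$, the bundle $F(m_0)$ is globally generated and has no higher cohomology, and
\begin{equation}\label{lepotier}
\frac{h^0(F'(m_0))}{\rk F'}<\frac{h^0(F(m_0))}{r}\qquad\text{for all $F'\subset F$ with $0<\rk F'<r$.}
\end{equation}
The group $K(Z)$ is generated by arbitrarily high twists of vector bundles. So there are bundles $B_1,\dots,B_k$ such that each $V_i=R\Gamma(F\otimes B_i)$ lies in degree $0$, and the numbers $d_i=\dim V_i$ satisfy $\gcd(d_0,\dots,d_k)=1$.

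Let $\Psi:D(Z)\to D(Z\times\PP^1)$ be the embedding \eqref{kernel} for $A=\OO(m)$, with $m\gg0$. It takes $F$, the $B_i^\vee$ and the kernel of $V_0\otimes B_0^\vee\to F$ to vector bundles. Put $G_i=\Psi(B_i^\vee)$. Then $\rk G_i\geq2$, $R\Hom(G_i,\Psi F)=V_i$, and
\begin{equation}\label{onto}
V_0\otimes G_0\to\Psi F\quad\text{is surjective.}
\end{equation}
The rank $R=2\chi(F(m))-r$ of $\Psi F$ grows like $m^N$. Write
\[
R-1=a_0d_0+\dots+a_kd_k,\qquad 0\leq a_i<d_0\ \text{ for } i\geq1 .
\]

Let $\varrho:Y\to Z\times\PP^1$ be the fibre product, over all $i$, of $a_i$ copies of the bundle of lines in $G_i$. Denote the tautological line bundles by $S_\alpha\subset\varrho^*G_{i(\alpha)}$. They are exceptional and mutually orthogonal, and $R\Hom(\varrho^*E,S_\alpha)=0$ for all $E$. Also $R\Hom(S_\alpha,\varrho^*\Psi F)=V_{i(\alpha)}$. Lemma \ref{mutation} gives an embedding $\Phi$ such that $\Phi(F)$ is the cone of
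\[
u:\bigoplus_\alpha V_{i(\alpha)}\otimes S_\alpha\to\varrho^*\Psi F .
\]
The source has rank $R-1$ and the target has rank $R$.

\emph{Step 2: the degeneracy locus.} Fix $y\in Z\times\PP^1$, and let $\mathbb A=\prod_\alpha G_{i(\alpha)}|_y$. Consider the pairs
\[
(g,[\xi])\in\mathbb A\times\PP^{R-2},\qquad \xi=(\xi_\alpha)\in\bigoplus_\alpha V_{i(\alpha)},\qquad \sum_\alpha\xi_\alpha(g_\alpha)=0 .
\]
For fixed $\xi$, the equation imposes
\[
c(\xi)=\dim\sum_\alpha\xi_\alpha\big(G_{i(\alpha)}|_y\big)
\]
independent linear conditions on $g$. Let $V'\subset V_0$ be the span of the $\xi_\alpha$ with $i(\alpha)=0$, and stratify $\PP^{R-2}$ by $\dim V'$. We claim that $c(\xi)$ exceeds the dimension of the stratum of $\xi$ by at least two.

If $V'=V_0$, then $c(\xi)=R$ by \eqref{onto}, as required.

Suppose $0\neq V'\neq V_0$, and let $F'$ be the image of $V'\otimes B_0^\vee\to F$. The images and kernels of these maps form bounded sets independent of $m$. So for $m\gg0$, the map
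\[
V'\otimes\Hom(S,B_0^\vee\boxtimes\OO)\to\Hom(S,F'\boxtimes\OO)
\]
is surjective. By \eqref{kernel}, $G_0|_y$ is a hyperplane in $\Hom(S,B_0^\vee\boxtimes\OO)$. Therefore
\[
c(\xi)\geq\frac{\rk F'}{r}R-o(m^N).
\]
The stratum has dimension at most $a_0\dim V'$ plus a constant, and $a_0\leq R/d_0$. We have $\dim V'/d_0<\rk F'/r$: this follows from \eqref{lepotier} if $\rk F'<r$, and is clear otherwise. The difference is at least $1/(rd_0)$, so the claim holds for $m\gg0$.

If $V'=0$, the dimension of the stratum is bounded independently of $m$. Some $\xi_\alpha:B_{i(\alpha)}^\vee\to F$ is nonzero, and the same argument gives $c(\xi)\geq R/r-o(m^N)$. This proves the claim, with all estimates uniform in $F$ and $y$.

It follows that $u$ drops rank in codimension at least two on every fibre of $\varrho$. It does drop rank where two of the lines in $G_0$ coincide. By the Hilbert-Burch theorem \cite[Theorem 20.15]{Ei}, $\Phi(F)\cong I_C\otimes\det\Phi(F)$, with $C$ Cohen-Macaulay of codimension two. Since $Y$ is rational, $\det\Phi(F)$ depends only on $v$. We twist $\Phi$ by its inverse.
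\end{proof}

\section{Perverse sheaves and pencils}\label{pencils}

\subsection{A vanishing theorem}

Let $Q_j=(\PP^1)^j$. For $c\leq j$, a \emph{$c$-fibre} of $Q_j$ is a subvariety $Q_c\times\{\mathrm{pt}\}$, obtained by fixing the last $j-c$ coordinates. Fix a perversity $h=(h_0,\dots,h_j)$.

\begin{definition}
A complex $N\in D(Q_j)$ is \emph{adapted} if
\begin{itemize}
\item $\amp_z(N)\subset I_j$ for all $z$, and
\item for $1\leq c\leq j$, the locus where $\amp_z(N)\not\subset I_{c-1}$ meets every $c$-fibre in a finite set.
\end{itemize}
It is \emph{strictly adapted} if $h_1=0$ and the same holds for the intervals $I^\circ_c$.
\end{definition}

A strictly adapted complex is adapted. We write $N_p$ for the restriction of $N$ to $Q_{j-1}\times\{p\}$.

\begin{lemma}\label{fibres}
Let $N\in D(Q_j)$ be adapted (resp.\ strictly adapted), where $j\geq 1$.
\begin{enumerate}
\item For all but finitely many $p$, the complex $N_p$ is adapted (resp.\ strictly adapted).
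\item If $h_j=h_{j-1}$ and $N$ is strictly adapted, then every $N_p$ is adapted.
\item If $h_j=h_{j-1}+1$, then for every $p$ there is a triangle
\[
N_p'\to N_p\to T_p[-h_j],
\]
where $N'_p$ is adapted (resp.\ strictly adapted) and $T_p$ is a sheaf of finite length.
\end{enumerate}
\end{lemma}

\begin{proof}
The finiteness conditions for $c<j$ pass to $N_p$. The condition for $c=j$ gives (1). In case (2) we have $I_j^\circ=I_{j-1}$.

For (3), put $N_p'=\tau_{\leq h_{j-1}}N_p$ and $T_p=H^{h_j}(N_p)$. The condition for $c=j$ shows that $T_p$ has finite length. Hence $N_p'=N_p$ off a finite set, and $N_p'$ satisfies the finiteness conditions. The amplitude of $N'_p$ is bounded above by $h_{j-1}$. For the lower bound, use the triangle $T_p[-h_j-1]\to N_p'\to N_p$. The amplitude of its first term is bounded below by $h_j-j+2$. This is at least the common left endpoint of $I_j$ and $I_{j-1}$ (resp.\ of $I_j^\circ$ and $I_{j-1}^\circ$).
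\end{proof}

Put $\epsilon_c=1$ if $h_c=h_{c-1}$, and $\epsilon_c=-1$ otherwise. We say that a statement about $t\in\mathbb Z^j$ holds \emph{for $t\gg_h0$} if it holds whenever $\epsilon_1t_1$ is sufficiently large, $\epsilon_2t_2$ is sufficiently large in terms of $t_1$, and so on. Finitely many such statements hold simultaneously for $t\gg_h0$. We write $t=(t',t_j)$.

\begin{proposition}\label{vanishing}
Fix a bounded set of adapted complexes on $Q_j$. For $t\gg_h0$, the complex $R\Gamma(N\otimes\OO(t))$ is concentrated in degree $h_j$ for every member $N$.
\end{proposition}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. The dual $N^\vee$ is adapted for the perversity $(c-h_c)$, which has the opposite signs $\epsilon_c$. By Serre duality, we may therefore assume $h_j=h_{j-1}+1$.

The complexes $N_p'$ of Lemma \ref{fibres} form a bounded set. Take $t'\gg_h0$ for this set, and let $\overline N$ be the pushforward of $N\otimes\OO(t',0)[h_{j-1}]$ to the last factor $\PP^1$. By base change, $\overline N$ has amplitude in $[0,1]$ everywhere, and in $\{0\}$ generically. So $H^0(\overline N)$ is a vector bundle, $H^1(\overline N)$ is torsion, and the other cohomology sheaves vanish. For $t_j\ll0$, uniformly in $N$, the complex $R\Gamma(\overline N(t_j))$ is thus concentrated in degree $1$.
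\end{proof}

\subsection{A fully faithful cover}\label{cover}

Let $\FF\subset D(X)$ be a bounded set of $h$-perverse objects. Extend $h$ by putting $h_c=h_n$ for $n<c\leq2n$. Denote the coordinates of $Q_{2n}$, in order, by $u_1,\dots,u_n,w_1,\dots,w_n$. For $1\leq i\leq n$, choose
\[
f_i(x,u_i,w_i)\in H^0\big(X\times\PP^1\times\PP^1,\ \OO_X(m_i)\boxtimes\OO(n+1)\boxtimes\OO(1)\big).
\]
Let $Z\subset X\times Q_{2n}$ be their common zero locus, with projections $\pi:Z\to X$ and $g:Z\to Q_{2n}$. For fixed $(u_i,w_i)$, let $X_i\subset X$ be the zero locus of $f_i(\,\cdot\,,u_i,w_i)$.

\begin{lemma}\label{transversal}
Suppose that the $m_i$ exceed a bound depending on $\FF$, and that the $f_i$ are general. Then:
\begin{enumerate}
\item $Z$ is a variety, $\pi^*$ is an embedding, and $g$ is finite and flat;
\item for $E\in\FF$ and any vector bundle $B$ on $Z$, the complex $g_*(\pi^*E\otimes B)$ is adapted. It is strictly adapted if the members of $\FF$ are strictly $h$-perverse.
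\end{enumerate}
\end{lemma}

\begin{proof}
By Bertini's theorem, $Z$ is smooth of dimension $2n$. Every term of its Koszul resolution, apart from $\OO$, has degree $-1$ in some $w_i$. Hence $\pi_*\OO_Z=\OO_X$ in $D(X)$. So $Z$ is connected and $\pi^*$ is fully faithful.

The identical vanishing of $f_i(x,\,\cdot\,,w_i)$ imposes $n+2$ conditions, while $(x,w_i)$ moves in dimension $n+1$. So for general $f_i$,
\begin{equation}\label{nobase}
f_i(x,\,\cdot\,,w_i)\neq0\qquad\text{for all }(x,w_i).
\end{equation}

Let $(E_s)_{s\in S}$ be a family of finite type containing $\FF$. Put $\Sigma^0_s=X$. For $1\leq c\leq n$, let $\Sigma_s^c$ be the locus where $\amp_x(E_s)\not\subset I_{c-1}$; in the strict case, use $I_{c-1}^\circ$. After replacing $S$ by an open subset, we have $\dim\Sigma^c_s\leq n-c$ for all $s$ and $c$. We claim that
\begin{equation}\label{proper}
\dim(\Sigma_s^c\cap X_i\cap\dots\cap X_n)\leq i-1-c\qquad(0\leq c<i\leq n)
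\end{equation}
for all $s$ and all values of the coordinates.

We use descending induction on $i$. Fix $s$ and the coordinates, which together vary in dimension at most $\dim S+2n$. The inequality fails only if $X_i$ contains a component of $\Sigma_s^c\cap X_{i+1}\cap\dots\cap X_n$ of dimension $i-c\geq1$. As $\OO_X(1)$ is very ample, this imposes at least $m_i+1$ conditions on $f_i$. So a general $f_i$ works once $m_i\geq\dim S+2n$.

The case $c=0$, $i=1$ of \eqref{proper} shows that $g$ is finite. It is then flat, since $Z$ and $Q_{2n}$ are smooth of the same dimension. Consequently, the amplitude of $g_*(\pi^*E_s\otimes B)$ lies in $I_n$ everywhere, and in $I_{c-1}$ outside $g(\pi^{-1}\Sigma_s^c)$. The same holds with $I^\circ$ in the strict case.

Let $c\leq n$. Over a $c$-fibre, only finitely many $x\in\Sigma_s^c$ occur, by \eqref{proper} with $i=c+1$. Each of them allows finitely many $(u_1,\dots,u_c)$, by \eqref{nobase}. For $c>n$, the locus to be considered is empty. This proves (2).
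\end{proof}

\begin{lemma}\label{curves}
Suppose $\FF$ is of type \textup{(P)}, $0\ll m_n\ll m_{n-1}\ll\dots\ll m_1$, and the $f_i$ are general. Let $E\in\FF$. Then the preimage $C\subset X\times\PP^1$ under $g$ of a general $1$-fibre is a smooth connected curve, and $\pi^*E|_C$ is a stable vector bundle.
\end{lemma}

\begin{proof}
We use Langer's restriction theorem \cite[Theorem 5.2]{La}. It says that a $\mu$-stable sheaf remains $\mu$-stable on any smooth hypersurface of large degree on which it remains torsion-free. The bound on the degree depends only on the rank and the Chern numbers.

Choose general values of $(u_n,w_n)$, then of $(u_{n-1},w_{n-1})$, and so on. By Bertini's theorem and generic smoothness, the intersections $X_i\cap\dots\cap X_n$ and the curve $C$ are smooth. By \eqref{nobase}, a general $X_i$ avoids any given finite set of scheme points. Hence $H^0(E)$ remains torsion-free at each step \cite[Section 1.1]{HL}. For the same reason, the curve $C_0=X_2\cap\dots\cap X_n$ misses the locus where $E$ is not a vector bundle, which has codimension at least two. (If $n=1$, then $C_0=X$.) So $G_0=E|_{C_0}$ is a stable bundle.

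The map $\gamma:C\to C_0$ is finite, and $\gamma_*\OO_C/\OO_{C_0}\cong\OO_{C_0}(-m_1)^{\oplus n}$. Therefore $C$ is connected and $\gamma^*G_0$ is simple. It is polystable by \cite[Lemma 3.2.3]{HL}, and hence stable. Finally, stability is an open condition in a family of smooth curves.
\end{proof}

\section{Stable complexes and stable modules}\label{modules}

Let $\mathsf K$ be the path algebra of the quiver $\bullet\rightrightarrows\bullet$. Let $\Lambda_0$ be the path algebra of the quiver with vertices $0,1$ and with $H^0(\OO_X(1))$ as its space of arrows from $0$ to $1$. Put $\Lambda_j=\Lambda_0\otimes\mathsf K^{\otimes j}$.

A \emph{weight} is a $\mathbb Q$-linear function of the dimension vector of a module. The total dimension, written $\dim$, is an example. Following King \cite{Ki}, we call a nonzero module $M$ \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta(M')<0$ for all submodules $0\neq M'\neq M$. Semistability is defined with $\leq$.

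\subsection{Modules over the projective line}

Let $\Lambda$ be one of the algebras $\Lambda_j$ or its opposite. For a coherent $\Lambda\otimes\OO_{\PP^1}$-module $\cN$, let $\br(\cN)$ and $\bchi(\cN)$ be the vectors of ranks and Euler characteristics at the vertices. Their sums are $\rk\cN$ and $\chi(\cN)$. Consider the $\Lambda\otimes\mathsf K$-module
\[
\Gamma_s(\cN)=\big(H^0(\cN(s))\rightrightarrows H^0(\cN(s+1))\big).
\]
Boundedness will always refer to the underlying $\OO$-modules. The letter $b$ denotes a constant that is independent of $s$ and of the objects in the bounded set. It may change from line to line.

\begin{lemma}\label{submodules}
Let $\cN$ range over a bounded set, and let $s\gg0$. Every submodule of $\Gamma_s(\cN)$ has the form $\Gamma_s(\cK)$, for a $\Lambda$-linear map $\cK\to\cN$. As an $\OO$-module, $\cK$ is the sum of a torsion sheaf of length at most $b$ and line bundles $\OO(k_i)$ with $-s-1\leq k_i\leq b$.
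\end{lemma}

\begin{proof}
By Kronecker's classification, $\Gamma_s$ is an equivalence from the sheaves $\cK$ with $H^1(\cK(s))=0$ to the $\mathsf K$-modules on which a general arrow is injective. The latter class is closed under submodules. This gives $\cK$, its $\Lambda$-action, the map to $\cN$ and the lower bound on $k_i$.

The map $H^0(\cK(s))\to H^0(\cN(s))$ is injective, so the torsion of $\cK$ embeds in that of $\cN$. A summand $\OO(k_i)$ that maps nontrivially to $\cN/\mathrm{torsion}$ has $k_i\leq b$. For any other summand, $k_i+s+1$ is at most the length of the torsion of $\cN$.
\end{proof}

Given a weight $\lambda$ for $\Lambda$, and rational numbers $\varepsilon>0$ and $\kappa$, define weights
\begin{equation}\label{weight}
\nu=\lambda+\varepsilon\dim,\qquad
\vartheta_s(V\rightrightarrows W)=\nu(V)-(\varepsilon s+\kappa)(\dim W-\dim V).
\end{equation}
If $(V\rightrightarrows W)=\Gamma_s(\cK)$ and $H^1(\cK(s))=0$, then
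\begin{align}
\vartheta_s(\Gamma_s\cK)&=\lambda(V)+\varepsilon\chi(\cK)-\kappa\rk\cK\label{first}\\
&=s\,\lambda(\br(\cK))+\nu(\bchi(\cK))-\kappa\rk\cK.\label{second}
\end{align}

\begin{lemma}\label{line}
Let $\cN$ range over a bounded set with fixed $\br(\cN)\neq0$ and fixed $\bchi(\cN)$. Put $\kappa=\nu(\bchi(\cN))/\rk\cN$. Suppose that each $\cN$ satisfies:
\begin{itemize}
\item[(i)] its general fibre is $\lambda$-semistable;
\item[(ii)] $\nu(\bchi(\cK))<\kappa\rk\cK$ for all $\Lambda$-subsheaves $0\neq\cK\subsetneq\cN$ with $\lambda(\br(\cK))=0$.
\end{itemize}
Then for $s\gg0$, all the modules $\Gamma_s(\cN)$ are $\vartheta_s$-stable.

If the general fibre is $\lambda$-stable, then \textup{(ii)} holds provided that $\nu<0$ on nonzero torsion subsheaves of $\cN$, and $\nu>0$ on nonzero torsion quotients.
\end{lemma}

\begin{proof}
We have $\vartheta_s(\Gamma_s\cN)=0$ by \eqref{second}. Let $(V\rightrightarrows W)=\Gamma_s(\cK)$ be a submodule on which $\vartheta_s\geq0$.

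Take a general point $p$, and intersect $V$ with the filtration
\begin{equation}\label{filtration}
H^0(\cN)\subset H^0(\cN(p))\subset\dots\subset H^0(\cN(sp)).
\end{equation}
The first piece has bounded dimension, and the other graded pieces are submodules of $\cN|_p$. So $\lambda(V)\leq b$, and \eqref{first} gives
\[
\varepsilon\chi(\cK)-\kappa\rk\cK\geq-b .
\]
On the other hand,
\[
\chi(\cK)=\dim V-s\rk\cK\leq s(\rk\cN-\rk\cK)+b .
\]
For $s\gg0$, these two inequalities force $\rk\cK\leq\rk\cN$, and then $\chi(\cK)\geq-b$.

By Lemma \ref{submodules}, $\cK$ now lies in a bounded set independent of $s$. So does the kernel of $\cK\to\cN$. This kernel has no sections after twisting by $\OO(s)$, so it vanishes for $s\gg0$. Thus $\cK\subset\cN$, and $\lambda(\br(\cK))\leq0$ by (i). Only finitely many vectors $\br(\cK)$ and $\bchi(\cK)$ occur, so \eqref{second} forces $\lambda(\br(\cK))=0$ for $s\gg0$. By (ii), $\cK$ is $0$ or $\cN$.

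For the last assertion, note that $\lambda(\br(\cK))=0$ then implies that $\cK$ or $\cN/\cK$ is torsion.
\end{proof}

\subsection{Induction on the number of lines}

Let $N$ be a complex of $\Lambda_0\otimes\OO_{Q_j}$-modules. Then
\[
\bigoplus_{e\in\{0,1\}^j}R\Gamma(N\otimes\OO(t+e))
\]
is a complex of $\Lambda_j$-modules. When it is concentrated in one degree, we write $M_t(N)$ for the resulting module. This applies to modules of finite length. By Proposition \ref{vanishing}, it also applies to a bounded set of adapted complexes for $t\gg_h0$.

We call $N$ \emph{generically stable} if its restriction to a general $1$-fibre is the $\Lambda_0$-module $g_*G\oplus g_*(G\otimes\OO_X(1))$. Here $G$ is a stable bundle on a smooth connected curve $C\subset X\times\PP^1$, and the projection $g:C\to\PP^1$ is finite.

We need only part (3) of the next proposition. Parts (1) and (2) control the special fibres during the induction.

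\begin{proposition}\label{stablemodule}
Let $j\geq1$ and $\eta>0$. Let $\NN$ be a bounded set of strictly adapted complexes of $\Lambda_0\otimes\OO_{Q_j}$-modules. Let $\NN^s\subset\NN$ be a nonempty set of generically stable complexes, whose class at each vertex is fixed. Then for $t\gg_h0$ there is a weight $\theta$ such that:
\begin{enumerate}
\item $\theta(M')\leq\eta\dim M'$ for every submodule $M'$ of $M_t(N)$, $N\in\NN$;
\item $\theta(M'')\geq\dim M''$ for every quotient $M''$ of $M_t(T)$, where $T$ is any $\Lambda_0\otimes\OO_{Q_j}$-module of finite length;
\item $M_t(N)$ is $\theta$-stable for every $N\in\NN^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $j$. For $N\in\NN$, let $\overline N$ be the pushforward of
\[
\bigoplus_{e\in\{0,1\}^{j-1}}N\otimes\OO(t'+e,0)[h_{j-1}]
\]
to the last factor $\PP^1$. It is a complex of $\Lambda_{j-1}\otimes\OO_{\PP^1}$-modules. Once $t'$ is fixed, these complexes form a bounded set.

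\medskip\noindent\emph{Case 1: $h_j=h_{j-1}$.} This includes $j=1$. By Lemma \ref{fibres}(2) and Proposition \ref{vanishing}, $\cN=\overline N$ is a vector bundle for $t'\gg_h0$. For $s=t_j\gg0$ we have $M_t(N)=\Gamma_s(\cN)$.

If $j\geq2$, apply the induction hypothesis to the complexes $N_p$, with $N\in\NN^s$ and $p$ general. It gives a weight $\lambda$ for which the general fibre of $\cN$ is stable whenever $N\in\NN^s$. If $j=1$, let $\lambda$ be the dimension at vertex $0$ minus the dimension at vertex $1$. Choose $l$ with $|\lambda|\leq l\dim$ on all modules, and take
\[
\varepsilon\geq\max\{2l,\ 4(l+1)/\eta\}.
\]
Then $\nu\geq\frac\varepsilon2\dim$. Define $\kappa$ as in Lemma \ref{line}, using the members of $\NN^s$, and put $\theta=\frac4\varepsilon\vartheta_s$.

For $j\geq2$, part (3) follows from Lemma \ref{line}, since $\cN$ is torsion-free and $\nu$ is positive.

For $j=1$, we check the hypotheses of that lemma for $\cN=g_*G\oplus g_*G(1)$. A general arrow is bijective on a given fibre, which gives (i). Let $\cK=\cK_0\oplus\cK_1$ be a nonzero subsheaf with $\rk\cK_0=\rk\cK_1$. The generic stalk of $\cK_0$ is preserved by the function field of $\PP^1$, and by the ratios of sections of $\OO_X(1)$ that are nonzero on $C$. These generate the function field of $C$. So $\cK$ has finite colength in $\cN'=g_*G'\oplus g_*G'(1)$, for a subbundle $G'\subset G$. By Riemann-Roch,
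\[
\nu(\bchi(\cK))-\kappa\rk\cK=2\varepsilon\rk G'\,\big(\mu(G')-\mu(G)\big)-\nu(\bchi(\cN'/\cK)).
\]
This is negative unless $\cK=\cN$, which gives (ii).

For (2), let $M''=(V\rightrightarrows W)$. A general arrow is surjective, so $\dim W\leq\dim V$. Hence, for $s\gg0$,
\[
\vartheta_s(M'')\geq\nu(V)\geq\tfrac\varepsilon4\dim M''.
\]

For (1), write $M'=(V\rightrightarrows W)=\Gamma_s(\cK)$ as in Lemma \ref{submodules}. Here $\cK=\bigoplus\OO(k_i)$ has no torsion. By \eqref{first},
\[
\vartheta_s(M')=\lambda(V)+\sum_i\big(\varepsilon(k_i+1)-\kappa\big).
\]
A term of the sum can be positive only if $|k_i|\leq b$. In that case the term is bounded, while the summand $\Gamma_s(\OO(k_i))$ has dimension at least $s$. So $\vartheta_s(M')\leq(l+1)\dim M'$ for $s\gg0$, which gives (1).

\medskip\noindent\emph{Case 2: $h_j=h_{j-1}+1$.} Now $j\geq2$. Choose a rational number $\eta'$ with $0<\eta'\leq\min\{\eta/8,1/4\}$. Apply the induction hypothesis, with $\eta'$, to all the complexes $N'_p$ of Lemma \ref{fibres}(3). The distinguished subset consists of the $N_p$ with $N\in\NN^s$ and $p$ general. For $t'\gg_h0$ we get a weight $\theta'$.

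The fibre of $\overline N$ at $p$ has cohomology $M_{t'}(N'_p)$ in degree $0$ and $M_{t'}(T_p)$ in degree $1$. The latter vanishes for general $p$. So $\cN=\overline N{}^\vee\otimes\omega_{\PP^1}$ is a sheaf of $\Lambda_{j-1}^{\mathrm{op}}$-modules, with
\[
\cN/\mathfrak m_p\cN=M_{t'}(N_p')^*,\qquad \mathrm{Tor}_1(\cN,k(p))=M_{t'}(T_p)^*.
\]
For $t_j=-s-1\ll0$, Serre duality gives $M_t(N)=\Gamma_s(\cN)^*$.

A module and its dual have the same dimension vector. In \eqref{weight}, take $\lambda=-\theta'$ and $\varepsilon=2\eta'$. Define $\kappa$ as in Lemma \ref{line}, using the members of $\NN^s$, and put $\theta=-4\vartheta_s$.

A torsion quotient of $\cN$ is filtered by quotients of the modules $\cN/\mathfrak m_p\cN$. A torsion subsheaf is filtered by submodules of the modules $\mathrm{Tor}_1(\cN,k(p))$. So parts (1) and (2) for $\theta'$ give, for every $N\in\NN$,
\begin{equation}\label{signs}
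\nu\geq\eta'\dim\ \text{ on torsion quotients},\qquad
\nu\leq-\tfrac12\dim\ \text{ on torsion subsheaves}.
\end{equation}
For $N\in\NN^s$, the general fibre of $\cN$ is $\lambda$-stable. Hence $\Gamma_s(\cN)$ is $\vartheta_s$-stable by Lemma \ref{line}. Dualising gives (3).

For (2), the dual of $M''$ is a submodule $(V\rightrightarrows W)$ of $M_t(T)^*$. A general arrow is injective, so $d=\dim W-\dim V\geq0$. Also $V^*$ is a quotient of $M_{t'}(T')$, where $T'$ is the pushforward of $T$ to $Q_{j-1}$. Thus $\nu(V)\leq-\frac12\dim V$. For $s\gg0$ we get
\[
\theta(M'')=-4\nu(V)+4(\varepsilon s+\kappa)d\geq2\dim V+d=\dim M''.
\]

For (1), the dual of $M'$ is a quotient $(V\rightrightarrows W)=\Gamma_s(\cN)/\Gamma_s(\cK)$, with $\cK$ as in Lemma \ref{submodules}. Let $\mathcal C$ be the cokernel of $\cK\to\cN$. The kernel has no sections after twisting by $\OO(s)$, so it is a vector bundle, say of rank $a$. Then $\dim W-\dim V=\rk\mathcal C-a$, and
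\[
\tfrac14\theta(M')=\theta'(V)-\varepsilon\dim V+(\varepsilon s+\kappa)(\rk\mathcal C-a).
\]
Take $p$ general. Beyond a bounded index, the graded pieces of \eqref{filtration} equal $\cN|_p$. So $V$ is filtered by a module of bounded dimension and by quotients of $M_{t'}(N'_p)^*$. This gives
\[
\theta'(V)\leq\eta'\dim V+b .
\]
Since $H^1(\cK(s))=0$, the space $V$ surjects onto $H^0(\mathcal C(s))$. As $\mathcal C$ is a quotient of $\cN$, it follows that
\[
\dim V\geq s\rk\mathcal C-b .
\]
Combining the last three formulas, we obtain
\[
\tfrac14\theta(M')\leq\eta'\dim V+b-(\varepsilon s+\kappa)a .
\]
Let $s\gg0$. If $a\geq1$, the last term absorbs $b$. If $\rk\mathcal C\geq1$, then $b\leq\eta'\dim V$. In both cases $\theta(M')\leq8\eta'\dim V\leq\eta\dim M'$. In the remaining case, $\mathcal C$ is a torsion quotient of $\cN$ and $(V\rightrightarrows W)=\Gamma_s(\mathcal C)$. Then $\theta(M')=-4\nu(V)\leq0$ by \eqref{signs}.
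\end{proof}

\section{Moduli of stable complexes}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective variety, and let $\FF\subset D(X)$ be a bounded set of objects of class $v$. In each of the following cases, there are a smooth projective rational variety $Y$ and a fully faithful Fourier-Mukai functor $\Phi:D(X)\to D(Y)$ with the stated property for all $E\in\FF$.
\begin{itemize}
\item[(a)] If the members of $\FF$ are $h$-perverse for a fixed $h$, then $\Phi(E)$ is a vector bundle.
\item[(b)] If $\FF$ is of type \textup{(G)} or \textup{(P)}, then $\Phi(E)$ is a vector bundle that is $\mu$-stable for a fixed polarisation of $Y$.
\item[(c)] If $\FF$ is of type \textup{(G)} or \textup{(P)} and $\delta(v)=1$, then $\Phi(E)$ is the ideal sheaf of a Cohen-Macaulay subscheme of codimension two.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Choose $Z$ as in Lemma \ref{transversal}. For $e=(e_0,\dots,e_{2n})\in\{0,1\}^{2n+1}$, put
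\[
L_e=\pi^*\OO_X(e_0)\otimes g^*\OO(e_1,\dots,e_{2n}).
\]
Apply Lemma \ref{syzygy} to the sheaves $\OO_z$, $L_e^{-1}$ and $I_z\otimes L_e^{-1}$, for all closed points $z\in Z$. We get an embedding $\Psi:D(Z)\to D(Y)$. Its kernel $\mathcal P$ is a vector bundle, because all the $\Psi(\OO_z)$ are.

Apply $\Psi$ in the second variable to the restriction map $L_e\boxtimes L_e^{-1}\to\OO_\Delta$. By the choice of $\Psi$, this gives an exact sequence of vector bundles on $Z\times Y$,
\begin{equation}\label{kernels}
0\to\mathcal R_e\to L_e\boxtimes\Psi(L_e^{-1})\to\mathcal P\to0 .
\end{equation}
Let $B$ range over the $L_e$ and the restrictions of $\mathcal P$ and $\mathcal R_e$ to the slices $Z\times\{y\}$. The complexes $g_*(\pi^*E\otimes B)$ form a bounded set, and they are adapted. Put
\[
E'=\pi^*E\otimes g^*\OO(t)[h_n].
\]
By Proposition \ref{vanishing}, for $t\gg_h0$ all the complexes $R\Gamma(E'\otimes B)$ lie in degree $0$. By base change, each of the three kernels in \eqref{kernels} then takes $E'$ to a vector bundle. So $E\mapsto\Psi(E')$ is the required embedding. Moreover,
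\begin{equation}\label{generated}
\Psi(E')\text{ is a quotient of a sum of copies of }\Psi(L_e^{-1}),\text{ for each }e.
\end{equation}

(b) Suppose $\FF$ is of type (P). In the construction above, choose $Z$ as in Lemma \ref{curves}. The complexes $N=g_*\pi^*(E\oplus E(1))$ are then strictly adapted and generically stable. Choose $t$ so that Proposition \ref{stablemodule} applies as well. Then the modules
\[
M=M_t(N)=\bigoplus_eM_e,\qquad M_e=H^0(Z,E'\otimes L_e),
\]
are all stable for one weight $\theta=\sum\theta_e\dim_e$. We may take $\theta_e\in\mathbb Z$. Put
\[
B_0=\bigoplus_{\theta_e>0}L_e^{\oplus\theta_e},\qquad B_1=\bigoplus_{\theta_e<0}L_e^{\oplus(-\theta_e)} .
\]

We claim that $E'$ is $(B_0,B_1)$-stable. Since $\theta(M)=0$, we have $\dim V_0=\dim V_1$. This number is nonzero, because $M$ has a nonzero proper submodule. Let $0\neq V'\subset V_0$. Let $M'\subset M$ be the submodule generated by the projections of $V'$ to the summands of $V_0$. The space $\mathsf H=\Hom(B_0,B_1)$ contains all matrices of paths, so
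\[
\dim V'\leq\sum_{\theta_e>0}\theta_e\dim M_e'\leq\sum_{\theta_e<0}(-\theta_e)\dim M'_e\leq\dim(\mathsf H\cdot V').
\]
The middle inequality is strict unless $M'=M$, in which case $\mathsf H\cdot V'=V_1$. This proves the claim.

Hence the bundles $\Psi(E')$ are stable for the pair $\big(\Psi(B_0^\vee)^\vee,\Psi(B_1^\vee)^\vee\big)$. By \eqref{generated}, Proposition \ref{stablebundles} applies to them.

Now suppose $\FF$ is of type (G). By \cite[Section 5]{ACK}, for $m'\gg m\gg0$ every $E\in\FF$ is $m$-regular and $(\OO(m),\OO(m'))$-stable. Apply Lemma \ref{syzygy} to $\FF$, to $\OO(-m)$ and $\OO(-m')$, and to the kernels of the surjections $H^0(E(m))\otimes\OO(-m)\to E$. Then apply Proposition \ref{stablebundles}.

(c) Compose the functor of (b) with that of Proposition \ref{ideals}.
\end{proof}

\begin{remark}
If $\Phi$ has kernel $\mathcal P$, then $\rk\Phi(E)=\chi(E\otimes\mathcal P|_{X\times\{y\}})$ is divisible by $\delta(v)$. So the hypothesis $\delta(v)=1$ in (c) is necessary. It is also the usual sufficient condition for a universal family to exist \cite[Theorem 4.6.5]{HL}.
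\end{remark}

\subsection{Open immersions of moduli stacks}

Let $\mathcal D(X)$ be Lieblich's algebraic stack of complexes on $X$ with no negative self-extensions \cite{Lie}.

\begin{theorem}\label{moduli}
Let $\MM\subset\mathcal D(X)$ be an open substack of finite type. Suppose that its objects satisfy the hypothesis of one of the cases of Theorem \ref{main}. Then, respectively:
\begin{itemize}
\item[(a)] $\Phi$ identifies $\MM$ with an open substack of the stack of vector bundles on $Y$;
\item[(b)] $\MM$ is a $\mathbb G_m$-gerbe over an open subscheme $M$ of a Gieseker moduli space on $Y$, and $M$ consists of $\mu$-stable bundles;
\item[(c)] $\MM\cong M\times B\mathbb G_m$ for an open subscheme $M\subset\Hilb(Y)$.
\end{itemize}
In cases \textup{(b)} and \textup{(c)}, $M$ is quasi-projective. If $\MM$ is universally closed, then $M$ is a union of connected components, and is projective.
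\end{theorem}

\begin{proof}
The objects of $\MM$ form a bounded set, so Theorem \ref{main} provides $\Phi$. The unit $\mathrm{id}\to\Phi^R\Phi$ is an isomorphism of kernels, so $\Phi$ remains fully faithful over any base $S$. A family on $S\times Y$ lies in its image exactly where the cone of the counit vanishes, and this is an open condition on $S$. Thus $\Phi$ induces an open immersion $\mathcal D(X)\to\mathcal D(Y)$. This gives (a) and (b).

For (c), let $M$ be the preimage of $\Phi(\MM)$ in $\Hilb(Y)$. A family $\mathcal G$ in $\Phi(\MM)$ is a flat family of sheaves of rank one and homological dimension one. The maximal minors of a local presentation define a canonical map $\mathcal G\to\det\mathcal G$, compatible with base change. This map is injective on fibres, so its cokernel is flat. The line bundle $\det\mathcal G$ is trivial on fibres and $H^1(\OO_Y)=0$, so it is pulled back from the base. This construction is inverse to the natural map $M\times B\mathbb G_m\to\Phi(\MM)$.

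Finally, the image of a universally closed stack in a projective scheme is closed.
\end{proof}

\begin{corollary}\label{components}
Each of the following moduli spaces is identified, by a fully faithful Fourier-Mukai functor, with a union of connected components of the Hilbert scheme of a rational variety.
\begin{enumerate}
\item A Gieseker moduli space of class $v$ on $X$, when $\delta(v)=1$ and there are no strictly semistable sheaves.
\item The moduli space of semistable objects of Chern character $ch$, for a polynomial stability of type W1 in the sense of \cite{CL} defined by an ample divisor $H$, when $ch_0\neq0$ and $\gcd(ch_0,\,ch_1H^{n-1})=1$.
\end{enumerate}
Each is identified in the same way with a union of connected components of a Gieseker moduli space that consists of $\mu$-stable vector bundles. In particular, the spaces in \textup{(2)} are projective schemes.
\end{corollary}

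\begin{proof}
Part (1) follows directly from Theorem \ref{moduli}. In (2), the moduli stack is open in $\mathcal D(X)$, of finite type and universally closed by \cite[Section 4.1]{CL}; see \cite{Lo1,Lo2} for threefolds. By Proposition \ref{polynomial}, a shift of its set of objects is of type (P), and $\delta(v)=1$.
\end{proof}

\appendix

\section{Polynomial stability and strict perversity}\label{appendix}

A polynomial stability in the sense of \cite[Theorem 3.2.2]{Ba} is given by:
\begin{itemize}
\item an ample class $\omega$, and a class $U=1+(\text{terms of positive degree})$;
\item numbers $\rho_0,\dots,\rho_n\in\CC^*$ with $\mathrm{Im}(\rho_d/\rho_{d+1})>0$;
\item integers $p(d)$ with $p(d)-p(d+1)\in\{0,1\}$, such that $(-1)^{p(d)}\rho_d$ has argument $\pi\psi_d$ with $\psi_d\in(0,1]$.
\end{itemize}
The heart $\mathcal A^p$ consists of the complexes $E$ such that, at each point $x$ of dimension $d$,
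\[
H^i(E)_x=0\ \text{ for } i>p(d),\qquad \Ext^i(k(x),E_x)=0\ \text{ for } i<p(d);
\]
see \cite{AB}. Since $X$ is smooth, this says that $\amp_x(E)\subset[p(d)-c,\,p(d)]$, where $c=n-d$. So Theorem \ref{main}(a) applies to $E[p(n)]$, with the perversity $c\mapsto p(n-c)-p(n)$.

Objects of $\mathcal A^p$ are compared by the phase, for $m\gg0$, of
\[
\sum_d\rho_dm^d\int_X\omega^d\,ch(E)\,U .
\]
If the support of $E\neq 0$ has dimension $d$, this phase tends to $\psi_d$ \cite[Section 3.2]{Ba}. We call the stability \emph{generic} if $\psi_d\neq\psi_n$ for all $d<n$. Stabilities of types W1 and W2 in \cite{CL} are generic.

\begin{proposition}\label{polynomial}
For a generic polynomial stability, there is a perversity $h$ such that $E[p(n)]$ is strictly $h$-perverse for every semistable $E\in\mathcal A^p$ of nonzero rank.

Suppose also that $\omega$ is proportional to an ample divisor $H$, and that $ch_0(E)$ and $ch_1(E)H^{n-1}$ are coprime. Then $H^{p(n)}(E)$ is torsion-free and $\mu$-stable, and the class $v$ of $E$ has $\delta(v)=1$.
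\end{proposition}

\begin{proof}
The numbers $\phi_d=\psi_d+p(d)$ satisfy $0<\phi_d-\phi_{d+1}<1$. So $h_c=\lfloor\phi_{n-c}-\phi_n\rfloor$ is a perversity with $h_1=0$. Let $x$ be a point of dimension $d<n$ and codimension $c$, with closure $V$. Write $\mathcal H^0$ for the cohomology functor of $\mathcal A^p$, which commutes with localisation.

Suppose $\psi_d<\psi_n$, so that $h_c=p(d)-p(n)-1$. The object $\mathcal H^0(E\otimes\OO_V)$ is supported on $V$. Its stalk at $x$ is $H^{p(d)}(E)_x/\mathfrak m_xH^{p(d)}(E)_x$, placed in degree $p(d)$. If this is nonzero, the image of $E\to\mathcal H^0(E\otimes\OO_V)$ is a quotient of $E$ of dimension $d$. That contradicts semistability. Hence $\amp_x(E)\subset[p(d)-c,\,p(d)-1]$.

Suppose $\psi_d>\psi_n$, so that $h_c=p(d)-p(n)$. If $\Ext^{p(d)}(k(x),E_x)\neq0$, the image of $\mathcal H^0(R\mathcal{H}om(\OO_V,E))\to E$ is a subobject of dimension $d$. This again contradicts semistability. Hence $\amp_x(E)\subset[p(d)-c+1,\,p(d)]$.

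In both cases $\amp_x(E[p(n)])\subset I_c^\circ$, which proves the first assertion.

Put $F=H^{p(n)}(E)$. Strict perversity gives $\Hom(k(x),F_x)=0$ for $c\geq1$, so $F$ is torsion-free. It also gives $E=F[-p(n)]$ outside codimension two. Let $0\neq F'\subset F$ be saturated. The image of $\mathcal H^0(F'[-p(n)])\to E$ is a subobject of $E$ that agrees with $F'[-p(n)]$ outside codimension two. Comparing phases to order $1/m$, and using $\mathrm{Im}(\rho_{n-1}/\rho_n)>0$, we get $\mu(F')\leq\mu(F)$. Coprimality then makes $F$ $\mu$-stable.

Finally, pairing $v$ with the class of a point gives $ch_0(E)$. Pairing it with $(1-[\OO(-H)])^{n-1}$ gives $ch_1(E)H^{n-1}$ modulo $ch_0(E)$. So $\delta(v)=1$.
\end{proof}

\end{document}
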